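\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The sharp condition for Bernoullicity]{The sharp regularity condition for uniqueness and Bernoullicity of equilibrium measures on countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a potential of finite pressure on a topologically transitive two-sided countable Markov shift. We assume that its $n$th Birkhoff sum varies by at most $V(n)+O(1)$ on $n$-cylinders, where $V$ is concave and nondecreasing. We prove that if $\sum ne^{-2V(n)}=\infty$, then there is at most one equilibrium measure, and it is Bernoulli up to a period. Whenever the series converges, we construct a continuous potential on the full $2$-shift which obeys the bound and has two equilibrium measures. In particular, the growth $\log n+\frac12\log\log n$ is allowed, and neither coefficient can be increased.
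\end{abstract}
\maketitle

\section{Introduction}
\subsection{Countable Markov shifts}
Fix a directed graph on a finite or countable set $S$ of \emph{states}. Its \emph{two-sided topological Markov shift} (TMS) is the set $X\subseteq S^{\Z}$ of doubly infinite paths, with the left shift $T$. A word $u=u_0\dots u_{n-1}$ is \emph{admissible} if the cylinder $[u]=\{x\in X:x_0\dots x_{n-1}=u\}$ is nonempty. The shift is \emph{topologically transitive} if a path leads from any state to any other. It is \emph{topologically mixing} if, for each pair of states, such paths exist in all sufficiently large lengths.

\subsection{Equilibrium measures}
A \emph{potential} is a Borel function $f:X\to\mathbb R$. Its \emph{pressure} is
$$\mathcal P(f)=\sup\Big\{h_\mu(T)+\int f\,d\mu\Big\},$$
where $\mu$ runs over the invariant Borel probability measures for which the negative part of $f$ is integrable. A measure attaining the supremum is an \emph{equilibrium measure}. Over an infinite alphabet there may be none, and we do not discuss existence.

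\subsection{Regularity of the potential}
Write $f_n=\sum_{i=0}^{n-1}f\circ T^i$ and
$$\var_{[-k,n+k]}f_n=\sup\{|f_n(x)-f_n(y)|:x_i=y_i\text{ for }-k\le i<n+k\}.$$

\begin{definition}
A \emph{gauge} is a concave nondecreasing function $V:[0,\infty)\to[0,\infty)$. A potential $f$ is \emph{$V$-regular} if there are $k$ and $C$ such that $\var_{[-k,n+k]}f_n\le V(n)+C$ for all $n\ge1$.
\end{definition}

The case $V=0$ is Bowen's condition. It follows from Walters' condition, which requires $\sup_n\var_{[-k,n+k]}f_n\to0$ as $k\to\infty$, and hence from summable variations.

\subsection{Bernoullicity}
A \emph{Bernoulli scheme} is a two-sided full shift with a stationary product measure; the one-point system is allowed. We call a measure \emph{Bernoulli up to a period} if its system is isomorphic to the product of a Bernoulli scheme and a cyclic permutation of a finite set. Such a system is ergodic, and by Ornstein's theorem \cite{Orn} it is classified by its entropy and its period.

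\subsection{Results}
The following two theorems determine exactly which gauges force uniqueness and Bernoullicity.

\begin{theorem}\label{main}
Let $V$ be a gauge such that
\begin{equation}\label{div}
\sum_{n=1}^\infty n\,e^{-2V(n)}=\infty.
\end{equation}
Let $f$ be a $V$-regular potential with $\mathcal P(f)<\infty$ on a topologically transitive two-sided TMS. Then $f$ has at most one equilibrium measure. If it exists, this measure is Bernoulli up to a period.
\end{theorem}

\begin{theorem}\label{sharp}
Let $V$ be a gauge for which \eqref{div} fails. Then some continuous $V$-regular potential on $\{+,-\}^{\Z}$ has two distinct equilibrium measures.
\end{theorem}

The average of these two measures is a nonergodic equilibrium measure, so both conclusions of Theorem \ref{main} fail. A gauge $V(n)=\log n+\gamma\log\log n+O(1)$ satisfies \eqref{div} exactly when $\gamma\le\frac12$.

For countable alphabets and summable variations, uniqueness is due to Buzzi and Sarig \cite{BS} and Bernoullicity to Sarig \cite{Sar}. Daon \cite{Daon} extended both to Walters potentials. His main theorem, which also assumes $\var_1f<\infty$ and $\sup f<\infty$, is contained in the case $V=0$ of Theorem \ref{main}. For finite alphabets and continuous $f$, the case $V=0$ is due to Bowen \cite{Bow} and Walters \cite{Wal05}.

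Unbounded variations were studied by Pavlov \cite{Pav}, on compact systems with a form of specification. Let $W_n=\max_{j\le n}\var_{[0,j]}f_j$. For mixing shifts of finite type he obtains uniqueness and the K property if $\liminf W_n/\log n=0$, and he remarks that uniqueness persists if the lower limit is less than $\frac16$. Examples of Hofbauer type \cite{Hof} rule out constants above $1$, and Pavlov asks where in $[\frac16,1]$ the transition occurs. It occurs at $1$. Indeed, by subadditivity the gauge $V(n)=\inf_NW_N(1+n/N)$ dominates $W_n$. If $\liminf W_N/\log N<1$, then taking $n\approx N/\log N$ shows that $ne^{-V(n)}$ is unbounded, which implies \eqref{div}.

Building on Berbee \cite{Ber}, Hulse \cite{Hul} proves uniqueness and Bernoullicity for finite-alphabet interactions under a condition which gives $V(n)=\beta\log n$ with $\beta<\frac12$. These two papers also treat Gibbs states which are not invariant, and we do not. Nor does Theorem \ref{main} contain the criteria special to $g$-measures, such as \cite{JOP}. For the $1/r^2$ Ising chain, the leading coefficient $1$ corresponds to the threshold in \cite{Tho,ACCN,IN}. A recent preprint of Austin \cite{Aus} concerns Bernoullicity of unique equilibrium measures and differentiability of the pressure. We have not had access to its text, so we cannot say how far it overlaps with this paper.

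\subsection{Main idea and organization of the proof}
Section \ref{reduction} reduces Theorem \ref{main} to the mixing case. The core of the proof is a finite inequality, stated in Section \ref{crossovers}. If two sets of words are far apart, then exchanging segments between their words creates more entropy than it costs in energy. Arguments of this kind go back to \cite{Tho} and are used in \cite{Pav}. We borrow the use of two complementary crossovers from Ollivier and Villani \cite{OV}.

The difficulty is to read off the places of exchange from the resulting words. Section \ref{locating} does this for one exchange, with a bounded loss of entropy. Section \ref{scales} adds pairs of further exchanges. A pair at scale $n$ has about $n^2$ positions and costs $2V(n)$, which is the origin of \eqref{div}. Uniqueness follows in Section \ref{uniqueness}. In Section \ref{ornstein} we verify the very weak Bernoulli property; unlike \cite{Daon}, we do not claim the weak Bernoulli property. Theorem \ref{sharp} is proved in Section \ref{example}.

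We write $\omega(n)=ne^{-V(n)}$. Since $V$ is monotone, \eqref{div} is equivalent to $\sum_k\omega(2^k)^2=\infty$, and it is preserved when $V(n)$ is replaced by $V(bn)+C$. By concavity it implies $V(n)=o(n)$.

\section{Reduction to the topologically mixing case}\label{reduction}
Call an invariant probability measure $\mu$ \emph{optimal} if it is ergodic, $f\in L^1(\mu)$, and $h_\mu(T)+\int f\,d\mu=0$.

\begin{theorem}\label{reduced}
Let $X$ be a topologically mixing TMS, and let $\var_{[0,n]}f_n\le V(n)$ for all $n$, where the gauge $V$ satisfies \eqref{div}. Suppose that $h_\nu(T)+\int f\,d\nu\le0$ for every invariant $\nu$ which charges finitely many states. Then there is at most one optimal measure, and its system is isomorphic to a Bernoulli scheme.
\end{theorem}

\begin{lemma}[\cite{ASS}]\label{tower}
Let $T$ be an ergodic automorphism of a probability space which cyclically permutes the sets of a partition $X_0,\dots,X_{p-1}$. If $T^p|_{X_0}$, with the conditional measure, is isomorphic to a Bernoulli scheme, then $T$ is Bernoulli up to a period.
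\end{lemma}

To deduce Theorem \ref{main}, recode by $(2k+1)$-blocks and add a constant to $V$, so that $k=C=0$. Periodic orbits show that $\mathcal P(f)>-\infty$, so we may assume $\mathcal P(f)=0$. An equilibrium measure then has finite entropy and integrates $f$, and almost all its ergodic components are optimal.

Let $X_0,\dots,X_{p-1}$ be the cyclic decomposition of $X$. Then $(X_0,T^p)$ is a mixing TMS over words of length $p$, and $f_p$ satisfies the hypotheses of Theorem \ref{reduced} with the gauge $V(pn)$. The map $\mu\mapsto\mu(\cdot\,|X_0)$ sends optimal measures injectively to optimal measures. Theorem \ref{reduced} and Lemma \ref{tower} now give Theorem \ref{main}.

\section{Crossovers}\label{crossovers}
In Sections \ref{crossovers}--\ref{scales} we fix a gauge $V$, a countable set $\Sigma$ of letters, a nonempty finite subset $\Sigma_0$, and a map $J:\Sigma_0\times\Sigma_0\to\Sigma$. In the application, letters will be blocks of states, and $J(a,a')$ will be a block which begins like $a$ and ends like $a'$.

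Two letters \emph{match} if they are equal or if one of them lies outside $\Sigma_0$. For $x,y\in\Sigma^N$, let $m(x,y)$ be the number of sites where they match. We write $x_{\le j}$ for the prefix of length $j$.

\begin{definition}
Let $\Gamma\subseteq\{1,\dots,N\}$ be a set of sites, called \emph{cuts}, at which $x$ and $y$ do not match. The \emph{crossover} $(z,z')$ of $(x,y)$ is defined as follows. If the number of cuts smaller than $i$ is even, then
$$(z_i,z_i')=\begin{cases}(x_i,y_i)&i\notin\Gamma,\\ (J(x_i,y_i),J(y_i,x_i))&i\in\Gamma.\end{cases}$$
If it is odd, we interchange $x$ and $y$ in this formula. The \emph{cost} of a finite set of integers is the sum of $V(j-i)$ over its consecutive elements $i<j$.
\end{definition}

The letters $P,Q$ denote finitely supported probability vectors on $\Sigma^N$, and $q,q'$ denote nonnegative vectors of total mass at most $1$. For a shorter word $w$, $P(w)$ is the mass of the words beginning with $w$, and $P_w$ is the conditional law of the rest. The same notation applies to $q$; conditioning $q$ on a null set gives the zero vector. The \emph{ratio} of a choice $x\in\supp P$, $y\in\supp Q$, $\Gamma$ is
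$$\rho=\left(\frac{q(z)q'(z')}{P(x)Q(y)}\right)^{1/2}.$$

\begin{theorem}[Crossover inequality]\label{crossover}
Assume \eqref{div}. There is $\theta_0>0$ with the following property for all large $L$. Let $P,Q,q,q'$ be vectors on $\Sigma^L$ such that $m\le L/800$ on $\supp P\times\supp Q$. Then some choice of $x,y,\Gamma$ satisfies
$$e^{\cost(\Gamma\cup\{0,L+1\})}\rho\le e^{-\theta_0L}.$$
\end{theorem}

We shall make our choices one interval of sites at a time, from left to right. The choices already made determine prefixes of $x,y,z,z'$. Condition $P,Q,q,q'$ on these prefixes and take the marginals on the next interval. We call the results the \emph{current} vectors, and we use them to make the next choice, with $P$ and $Q$ interchanged if the number of cuts so far is odd. The final ratio is at most the product of the ratios on the intervals.

\begin{definition}
A pair $(P,Q)$ on $\Sigma^N$ is \emph{$\eta$-separated} if $\E\,m\le\eta N$ under every coupling of $P$ and $Q$.
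\end{definition}

\begin{lemma}\label{moves}
Let $P,Q,q,q'$ be vectors on $\Sigma^N$.
\begin{enumerate}
\item[(a)] Some choice without cuts has $\rho^2\le q(\supp P)\,q'(\supp Q)\le1$.
\item[(b)] If $(P,Q)$ is not $\eta$-separated and $0<\delta<\eta$, some choice without cuts has $m(x,y)\ge(\eta-\delta)N$ and $\rho\le1/\delta$.
\item[(c)] If $m<N$ on $\supp P\times\supp Q$, some choice whose only cut is the first nonmatching site has $\rho\le|\Sigma_0|\sqrt N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), minimize $q/P$ and $q'/Q$. For (b), take a coupling with $\E\,m>\eta N$. The event $m\ge(\eta-\delta)N$ has probability greater than $\delta$, and $\E\rho\le1$ by the Cauchy--Schwarz inequality. In (c), the pair $(x,y)$ is determined by $(z,z')$, the cut, and the two letters at the cut. Hence $\sum_{x,y}q(z)q'(z')\le N|\Sigma_0|^2$, while $\sum_{x,y}P(x)Q(y)=1$.
\end{proof}

\section{Locating a cut}\label{locating}
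Given $\delta>0$, put
\begin{equation}\label{constants}
r=\delta/10,\qquad\kappa=e^{-2/r},\qquad\ell_0=\lceil4/(r^2\kappa)\rceil.
\end{equation}
We say that $u$ \emph{shadows $v$ up to $\ell$} if $m(u_{\le j},v_{\le j})\ge j/2$ whenever $\ell_0\le j\le\ell$. For $B\subseteq\Sigma^n$, let $B^*$ be the set of words in $\Sigma^n$ which shadow some word of $B$ up to $n$.

\begin{proposition}\label{marker}
Let $\eta>0$ and $\eta'=\eta+\delta\le\frac13$. Let $(P,Q)$ be $\eta$-separated on $\Sigma^N$, and let $q,q'$ be given. Then there are $K\le(1-r)N$, words $x,y\in\Sigma^K$ with $P(x)Q(y)>0$, and sets $A\subseteq\supp P_x$, $B\subseteq\supp Q_y$ such that:
\begin{enumerate}
\item[(i)] $P_x(A)\ge\kappa/4$ and $Q_y(B)\ge\kappa/4$;
\item[(ii)] $m(u_{\le j},v_{\le j})\le\eta'j$ for all $u\in A$, $v\in B$ and $\ell_0\le j\le N-K$;
\item[(iii)] $q(xB^*)\,q'(yA^*)\le\big(\ell_0/(rN)\big)^2P(x)Q(y)$.
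\end{enumerate}
\end{proposition}

We need an estimate of the familiar Az\'ema--Yor type.

\begin{lemma}\label{rise}
Let $M_0,\dots,M_n$ be a supermartingale with values in $[0,1]$, and let $t>0$. With probability at least $e^{-1/t}$, we have $M_j\le M_i+t$ for all $i\le j$.
\end{lemma}
\begin{proof}
Let $m_j=\min_{i\le j}M_i$ and $G_j=e^{-m_j/t}\big(1-(M_j-m_j)/t\big)_+$. Let $g(s)$ equal $e^{-s/t}$ for $s\le m_j$, and the positive part of the tangent line at $m_j$ for $s\ge m_j$. Then $G_j=g(M_j)$ and $G_{j+1}=g(M_{j+1})$. Since $g$ is convex and nonincreasing, $(G_j)$ is a submartingale. Stop it when it first vanishes. As $G_0\ge e^{-1/t}$ and $G_j\le1$, it never vanishes with probability at least $e^{-1/t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{marker}]
We construct a coupling of $P$ and $Q$ which tries to produce matches, by successively lengthening a random pair of words of equal length. Initially both words are empty. At the start of stage $K=0,\dots,N-1$ the length is at least $K$, and only pairs of length exactly $K$ are lengthened during that stage. All words used have positive probability under $P$ or $Q$, respectively.

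For $P(w)>0$, let $\bar c(w)P(w)$ be the probability that $w$ is a prefix of the present first word. Let $c(w)P(w)$ be the probability that it is a proper prefix. At the start of stage $K$ we require
\begin{align}
\bar c(w)&\le1,\label{I1}\\
\bar c(w)&\le c(w')+r\quad\text{if $w'$ is a proper prefix of $w$ and }|w'|\ge K.\label{I2}
\end{align}
We require the same of the second word and $Q$. These conditions hold for $K=0$.

\subsection*{The construction}
Let $n=N-K$. For $x,y\in\Sigma^K$, let $\pi_K(x,y)$ be the probability that the pair equals $(x,y)$ at the start of stage $K$. Only pairs with $\pi_K>0$ are considered. By \eqref{I1} we have $\bar c(x)=1$, so $\sum_y\pi_K(x,y)=(1-c(x))P(x)$. Call $(x,y)$ \emph{closed} if $c(x)>1-2r$, or if the corresponding inequality holds for $y$. Closed pairs have total mass at most $4r$.

Suppose $(x,y)$ is not closed. If $u$ has law $P_x$, then
$$c(x),\ \bar c(xu_1),\ c(xu_1),\ \bar c(xu_1u_2),\ \dots$$
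is a supermartingale. Let $A_0\subseteq\supp P_x$ be the set of $u$ for which no term exceeds an earlier one by more than $r/2$. Lemma \ref{rise} gives $P_x(A_0)\ge\kappa$. Define $B_0\subseteq\supp Q_y$ in the same way.

Call $(u,v)\in A_0\times B_0$ \emph{linked} if $m(u_{\le j},v_{\le j})>\eta'j$ for some $j\in[\ell_0,n]$, and fix such a $j=j(u,v)$. Take a measure $\lambda$ on linked pairs, with marginals at most $P_x$ and $Q_y$, whose total mass $|\lambda|$ is maximal.

If $|\lambda|\ge\kappa/2$, call $(x,y)$ \emph{bad}. For each linked $(u,v)$, lengthen a mass $\frac r2\pi_K(x,y)\lambda(u,v)$ to $(xu_{\le j},yv_{\le j})$. Call this a \emph{jump}.

Otherwise call $(x,y)$ \emph{good}. Let $A_1\subseteq A_0$ and $B_1\subseteq B_0$ consist of the words at which the marginal constraints on $\lambda$ are strict. They have measure at least $\kappa/2$. By maximality, $A_1\times B_1$ contains no linked pair.

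Put $p=1/(2\ell_0)\le r^2\kappa/8$. Let $s(u,v)$ be the largest $\ell\le n$ such that $u$ shadows $v$ up to $\ell$. Consider the measures $\gamma$ on $\supp P_x\times B_1$ with first marginal $pP_x$ and second marginal at most $\frac r2Q_y$. They exist because $p\le r\kappa/4$. Choose one which maximizes $\int s\,d\gamma$. Let $B\subseteq B_1$ be the set where the second constraint is strict. Then $Q_y(B)\ge\kappa/2-2p/r\ge\kappa/4$. Define
$$\sigma(u)=\max_{v\in B}s(u,v),\qquad\tau(u)=\min\{\sigma(u)+1,n\}.$$
By maximality, $s(u,v)\ge\sigma(u)$ on the support of $\gamma$. Whether $\tau(u)>j$ depends only on $u_{\le j}$. Lengthen a mass $\pi_K(x,y)\gamma(u,v)$ to $(xu_{\le\tau(u)},yv_{\le\tau(u)})$. Call this an \emph{excursion led by the first word}.

Symmetrically, use a further mass $p\pi_K(x,y)$ for excursions led by the second word. This defines $A\subseteq A_1$. Every good pair now has sets $A,B$ satisfying (i) and (ii). All these operations use the values of $c,\bar c$ from the start of the stage.

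\begin{claim}
The jumps and excursions preserve \eqref{I1} and \eqref{I2}.
\end{claim}
\begin{proof}
Let $w'$ be a proper prefix of $w$, and suppose that $w'$ begins with $x\in\Sigma^K$. The excursions from $(x,y)$ led by the first word add
$$\frac{p\pi_K(x,y)}{P(x)}1_{\{\tau\ge|w|-K\}}\ \text{ to }\bar c(w),\qquad\frac{p\pi_K(x,y)}{P(x)}1_{\{\tau>|w'|-K\}}\ \text{ to }c(w').$$
The first amount is at most the second. All other operations together add at most $\frac r2\sum_y\pi_K(x,y)/P(x)\le r/2$ to $\bar c(w)$. They add nothing unless $w$ is a prefix of a word in $xA_0$, and in that case we had $\bar c(w)\le c(w')+r/2$. Thus \eqref{I2} is preserved.

If any pair with first word $x$ was lengthened, then $c(x)\le1-2r$ held before, and $c(x)\le1-r$ holds afterwards. Hence \eqref{I2} implies \eqref{I1}. The second word is treated identically.
\end{proof}

The mass still at length $K$ with first word $x$ is now
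$$(1-c(x))P(x)=\sum_a(1-\bar c(xa))P(xa).$$
Append to it a letter $a$ with probability proportional to the summand, and do the same independently for the second word. Call this a \emph{single step}. It makes $\bar c=1$ at length $K+1$. It does not change $c$ at lengths $\ge K+1$ or $\bar c$ at lengths $\ge K+2$. So the requirements hold for stage $K+1$. After the last stage, \eqref{I1} shows that we have a coupling of $P$ and $Q$.

\begin{claim}
The sum of $\pi_K(x,y)$ over all good pairs with $K\le(1-r)N$ is at least $4rN$.
\end{claim}
\begin{proof}
Let $M=\sum_{K,x,y}\pi_K(x,y)$. A jump of length $j$ contributes at least $\eta'j$ matches. An excursion of length $\tau$ contributes at least $\eta'(\tau-\ell_0)$, because its words shadow each other up to $\tau-1$. The expected number of single steps is at most $M$, and that of excursions is at most $2pM=M/\ell_0$. By separation, $\eta N\ge\eta'(N-2M)$. Therefore $M\ge\delta N=10rN$.

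Closed pairs contribute at most $4rN$ to $M$. The stages $K>(1-r)N$ contribute at most $rN$. A bad pair contributes at least $\pi_K(x,y)r\kappa\ell_0/4\ge\pi_K(x,y)/r$ to the expected total length of the jumps, which is at most $N$. So bad pairs contribute at most $rN$ to $M$.
\end{proof}

\begin{claim}
For every $z\in\Sigma^N$, the sum of $p\pi_K(x,y)/P(x)$ over all $K$ and all good pairs with $z\in xB^*$ is at most $1$.
\end{claim}
\begin{proof}
Let $w$ be the longest prefix of $z$ with $P(w)>0$. In each term of the sum, $x$ is a prefix of $w$. Consider the event that at stage $K$ the pair $(x,y)$ starts an excursion led by the first word, using a word $u$ such that $xu$ begins with $w$. Its probability is $p\pi_K(x,y)P(w)/P(x)$.

Since $z\in xB^*$, on this event $\sigma(u)\ge|w|-K$, and so $K+\tau(u)\ge\min\{|w|+1,N\}$. Consequently the events belonging to different terms are disjoint. Each implies that the final first word begins with $w$, which has probability $P(w)$.
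\end{proof}

Summing the last claim against $q$, and its symmetric version against $q'$, gives
$$\sum_{\text{good}}\pi_K(x,y)\left(\frac{q(xB^*)}{P(x)}+\frac{q'(yA^*)}{Q(y)}\right)\le\frac2p=4\ell_0.$$
By the preceding claim, the bracket is at most $\ell_0/(rN)$ for some good pair with $K\le(1-r)N$. This proves (iii).
\end{proof}

\section{Cuts at many scales}\label{scales}
\begin{definition}
We write $\G(\eta,N,g)$ for the following statement: for every $\eta$-separated pair $(P,Q)$ on $\Sigma^N$ and all $q,q'$, some choice with an odd number of cuts satisfies $e^{\cost(\Gamma)}\rho\le1/(gN)$.
\end{definition}
The statement remains true when $\eta$ or $g$ is decreased. Our aim is to make $g$ large.

\begin{lemma}\label{base}
There are $g_0\in(0,1]$ and $N_0$, depending only on $|\Sigma_0|$, such that $\G(\frac14,N,g_0)$ holds for all $N\ge N_0$.
\end{lemma}

\begin{lemma}\label{step}
Let $\eta,\delta>0$ and $\eta+3\delta\le\frac1{100}$. Suppose that $\G(\eta+3\delta,n,g)$ holds for all $n\ge n_0$, where $n_0\ge N_0$. Let $r,\ell_0$ be as in \eqref{constants}, let $D$ be the least power of two with $D\ge2/\delta$, and let $N\ge\ell_0/r$. Let $\mathcal M$ be a set of powers of two in $[D\max\{n_0,\ell_0\},rN]$, any two of which differ by a factor of at least $D$. Then
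$$\G\Big(\eta,\,N,\,c_\delta\prod_{M\in\mathcal M}\big(1+c_\delta\,g\,\omega(M)^2\big)\Big)$$
holds with $c_\delta=e^{-C/\delta^2}$, where $C>0$ depends only on $|\Sigma_0|$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{base} and \ref{step}]
Both proofs start with Proposition \ref{marker}; for Lemma \ref{base} take $\eta=\frac14$, $\delta=\frac1{12}$ and $N\ge\ell_0/r$. Use the resulting $x,y$ on the first $K$ sites, with no cuts, and number the remaining sites from $1$. On them use the four vectors
$$P_x(\cdot\,|A),\quad Q_y(\cdot\,|B),\quad q_x(\cdot\,|B^*),\quad q'_y(\cdot\,|A^*).$$
Suppose that a crossover $(z,z')$ of $(u,v)\in A\times B$ has ratio $\tilde\rho$ for these vectors, and that $z\in B^*$, $z'\in A^*$. By (i) and (iii), the crossover $(xz,yz')$ of $(xu,yv)$ has ratio
\begin{equation}\label{frame}
\rho\le\frac{4\ell_0}{\kappa rN}\,\tilde\rho.
\end{equation}
By (ii), Lemma \ref{moves}(c) applies on the first $\ell_0$ sites. It gives one cut, with ratio at most $|\Sigma_0|\sqrt{\ell_0}$. If we use Lemma \ref{moves}(a) on all other sites, then $z$ matches $v$ and $z'$ matches $u$ everywhere except possibly at the cut. So \eqref{frame} applies, and Lemma \ref{base} follows.

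For Lemma \ref{step} we keep this first cut. We use Lemma \ref{moves}(a) on the remaining sites outside the disjoint blocks $(M/D,M]$, $M\in\mathcal M$. Each block will receive an even number of cuts, so that $z$ is copying $v$ when it enters a block.

Fix a block and put $\ell=M/D$. Let $A'$ and $B'$ be the supports of the current laws of $u$ and $v$ on this block. Let $a$ be the current $q$-mass of $B'$, and $b$ the current $q'$-mass of $A'$. There are two ways to fill the block.

\subsection*{Without cuts}
Lemma \ref{moves}(a) gives a ratio of at most $\sqrt{ab}$, at no cost.

\subsection*{With two groups of cuts}
Condition the current $q$ and $q'$ on the complements of $B'$ and $A'$. With these vectors proceed as follows.
\begin{enumerate}
\item Use Lemma \ref{moves}(a) up to site $20\ell$.
\item Examine successive intervals of length $\ell$. As long as the current pair is not $(\eta'+2\delta)$-separated, use Lemma \ref{moves}(b) to obtain at least $(\eta'+\delta)\ell$ matches. This happens fewer than $R=\lceil1/\delta\rceil$ times, by (ii) and the inequality $R(\eta'+\delta)>\eta'(20+R)$.
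\item On the first separated interval use $\G(\eta+3\delta,\ell,g)$. Let $t$ be its right end, so that $21\ell\le t\le(20+R)\ell$. Put $s=\lfloor t/10\rfloor$. Then $s\ge\max\{\ell,t/11\}$ and $t+2s\le M$.
\item Use Lemma \ref{moves}(a) on $(t,t+s]$. Here $z$ copies $u$.
\item On $(t+s,t+2s]$, every pair in the current supports has at most $\eta'(t+2s)\le s/4$ matches, by (ii). Use $\G(\frac14,s,g_0)$ there, and finish the block with Lemma \ref{moves}(a).
\end{enumerate}
The resulting block of $z$ is not in $B'$. Otherwise a word of $B$ would coincide with a word of $A$ on $(t,t+s]$, contradicting (ii) because $s>\eta'(t+s)$. Likewise, the block of $z'$ is not in $A'$. Undoing the conditioning therefore multiplies the ratio by $\sqrt{(1-a)(1-b)}$.

Apart from the gaps inside the two groups of cuts, we have added two gaps, each of length at most $M$. Hence the ratio on the block, multiplied by the exponential of the added cost, is at most
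$$\sqrt{(1-a)(1-b)}\ \frac{\delta^{-R}e^{2V(M)}}{gg_0\ell^2}=\frac{\sqrt{(1-a)(1-b)}}{\gamma},\qquad\gamma=g_0\delta^RD^{-2}g\,\omega(M)^2.$$

\subsection*{Conclusion}
Since $\sqrt{ab}+\sqrt{(1-a)(1-b)}\le1$, one of the two ways contributes a factor of at most $1/(1+\gamma)$. Choose that one in each block.

It remains to check that $z$ shadows $v$; the argument for $z'$ and $u$ is the same. The words $z,v$ can fail to match only at the first cut and in the intervals $(t-\ell,t+2s]$. Given $j\ge\ell_0$, take the last such interval with $t-\ell<j$. The number of failures up to $j$ is at most
$$\ell+(\ell+2s)\le(t-\ell)/2\le j/2.$$
If there is no such interval, it is at most $1$. Thus \eqref{frame} applies. The logarithms of all the constant factors are $O(\delta^{-2})$ in absolute value, which proves the lemma.
\end{proof}

\begin{lemma}\label{blowup}
Assume \eqref{div}. For every $\Lambda\ge1$ there is $N$ such that $V(2N)\le V(N)+\log8$ and $\G(\frac1{200},N,\Lambda/\omega(N))$ holds.
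\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of powers of two with $V(2N)\le V(N)+\log8$. We always have $\omega(2N)\le2\omega(N)$, and for powers of two outside $\mathcal K$ we have $\omega(2N)\le\omega(N)/4$. Square these inequalities and sum them. Since $\sum_k\omega(2^k)^2=\infty$, we obtain
\begin{equation}\label{divK}
\sum_{N\in\mathcal K}\omega(N)^2=\infty.
\end{equation}

Suppose the lemma fails for $\Lambda$. For $j\ge0$ put
$$\delta_j=\frac1{600(j+1)(j+2)},\qquad\eta_0=\frac1{100},\qquad\eta_{j+1}=\eta_j-3\delta_j>\frac1{200}.$$
Let $r_j,\ell_j,D_j,c_j$ be the constants $r,\ell_0,D,c_\delta$ for $\delta=\delta_j$. Then $\log(1/c_j)=O(j^4)$ and $\log(D_j\ell_j/r_j)=O(j^2)$. Put $g_j=e^{j^5}$ for $j\ge1$. Starting from $n_0=N_0$, we construct $n_j$ such that $\G(\eta_j,N,g_j)$ holds for all $N\ge n_j$.

Given $n_j$, the failure of the lemma implies
\begin{equation}\label{small}
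\omega(M)<\Lambda/g_j\qquad(M\in\mathcal K,\ M\ge n_j).
\end{equation}
The corresponding numbers $t=c_jg_j\omega(M)^2$ are thus at most $\Lambda^2/g_0$. So $\log(1+t)\ge\eps t$ for some $\eps>0$ independent of $j$ and $M$. Let $a_j=D_j\max\{n_j,\ell_j\}$. By \eqref{divK}, there is a least $b_j\in\mathcal K$ such that
$$\sum_{M\in\mathcal K\cap[a_j,b_j]}\omega(M)^2\ge\sigma_j:=\frac{\log_2D_j\cdot\log(g_{j+1}/c_j)}{\eps c_jg_j}.$$
Split these $M$ according to the residue of $\log_2M$ modulo $\log_2D_j$, and apply Lemma \ref{step} to the class with the largest sum. It gives $\G(\eta_{j+1},N,g_{j+1})$ for all $N\ge n_{j+1}:=b_j/r_j$.

There are $O(j^2)$ powers of two in $[n_j,a_j)\cup[b_j,n_{j+1})$. By \eqref{small} and the minimality of $b_j$,
$$\sum_{M\in\mathcal K\cap[n_j,n_{j+1})}\omega(M)^2\le\sigma_j+O(j^2)\Lambda^2g_j^{-2}.$$
The right side is summable in $j$, and $n_j\to\infty$. This contradicts \eqref{divK}.
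\end{proof}

\begin{proof}[Proof of Theorem \ref{crossover}]
Take $N$ from Lemma \ref{blowup} with $\Lambda=10^{15}$. Divide the sites into $\lfloor L/N\rfloor$ intervals of length $N$ and a remainder, on which we use Lemma \ref{moves}(a).

If the current pair on an interval is $\frac1{200}$-separated, we obtain a group of cuts with $e^{\cost}\rho\le e^{-V(N)}/\Lambda$. Otherwise Lemma \ref{moves}(b) gives at least $N/400$ matches with ratio at most $400$. The second case occurs at most $L/(2N)$ times. So for large $L$ the number $s$ of groups satisfies $L/(3N)\le s\le L/N$.

The $s+1$ gaps of $\Gamma\cup\{0,L+1\}$ not yet counted have total length at most $L+1$. Concavity and the choice of $N$ give $V(t)\le V(N)+(1+t/N)\log8$ for all $t\ge0$. Hence
\begin{align*}
e^{\cost(\Gamma\cup\{0,L+1\})}\rho&\le400^{L/N}\Lambda^{-s}e^{V(N)}8^{s+1+(L+1)/N}\\
&\le64\,e^{V(N)}\big(25600\,\Lambda^{-1/3}\big)^{L/N}.
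\end{align*}
This decays exponentially in $L$.
\end{proof}

\section{The uniqueness theorem}\label{uniqueness}
In this section and the next we assume the hypotheses of Theorem \ref{reduced}. The \emph{weight} of an admissible word $u$ of length $n$ is $\wt(u)=\exp\inf_{[u]}f_n$. The weight of a set of words is the sum of their weights. For an admissible concatenation,
\begin{equation}\label{weights}
\prod_i\wt(u^i)\le\wt(u^1\cdots u^k)\le\prod_ie^{V(|u^i|)}\wt(u^i).
\end{equation}

\begin{lemma}\label{partition}
For every finite $F\subseteq S$ there is $C_F\ge1$ such that the admissible words of any given length which begin and end in $F$ have total weight at most $C_F$.
\end{lemma}
\begin{proof}
Fix a state $a$. Let $U$ be a nonempty finite set of admissible words of length $n$ which begin with $a$ and can be followed by $a$. Concatenate independent words of $U$, chosen in proportion to their weights, and average over $n$ shifts. The resulting measure $\nu$ satisfies
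$$0\ge h_\nu(T)+\int f\,d\nu\ge\tfrac1n\log\wt(U).$$
So $\wt(U)\le1$. Words with prescribed first and last states can be brought to this form by attaching a fixed prefix and suffix. Now use \eqref{weights}.
\end{proof}

By the \emph{first $L$ $b$-blocks} of $x\in X$ we mean the words $x_{jb}\dots x_{jb+b-1}$, $0\le j<L$.

\begin{proposition}\label{overlap}
Let $\mu_1,\mu_2$ be optimal. For every large $b$ there are $\theta>0$ and Borel sets $E_{i,L}\subseteq X$, $i=1,2$, with the following properties.
\begin{enumerate}
\item $\liminf_L\mu_i(E_{i,L})\ge\frac12$, and $\mu_i(E_{i,L})\to1$ if $\mu_i$ is ergodic for $T^b$.
\item For large $L$, if $U_i\subseteq E_{i,L}$ and $\mu_i(U_i)\ge e^{-\theta L}$, then there are $x\in U_1$, $y\in U_2$ whose first $L$ $b$-blocks coincide in more than $L/1600$ places.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a finite $F$ with $\mu_i(x_0\notin F)<10^{-5}$. By mixing, for large $b$ any two states of $F$ are the first and last states of an admissible word of length $b$. Let $\Sigma$ be the set of admissible words of length $b$. Let $\Sigma_0$ be a finite set of such words, with both ends in $F$, whose $\mu_i$-measure exceeds $1-10^{-4}$ for $i=1,2$.

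For $a,a'\in\Sigma_0$ choose $J(a,a')\in\Sigma$ with the first state of $a$ and the last state of $a'$. Then crossovers of admissible words are admissible. Choose $C_1\ge0$ such that $\wt(J(a,a'))\ge e^{V(b)-C_1}\wt(a)$ for all $a,a'\in\Sigma_0$, and compute costs with the gauge $V(bn)+C_1$. By \eqref{weights}, every crossover of admissible words in $\Sigma^L$ satisfies
\begin{equation}\label{energy}
\wt(z)\wt(z')\ge e^{-2\cost(\Gamma\cup\{0,L+1\})}\wt(x)\wt(y).
\end{equation}

Let $\theta=\theta_0/4$, with $\theta_0$ from Theorem \ref{crossover}. Choose finite sets $F_L\uparrow S$ so slowly that $\log C_{F_L}=o(L)$. Let $E_{i,L}$ be the union of the cylinders $[u]$ of length $bL$ such that:
\begin{itemize}
\item at most $L/3200$ of the blocks of $u$ lie outside $\Sigma_0$;
\item $u$ begins and ends in $F_L$;
\item $\mu_i[u]\le e^{\theta L}\wt(u)$.
\end{itemize}
The first condition has probability at least $\frac12$ by Markov's inequality, and its probability tends to $1$ if $\mu_i$ is $T^b$-ergodic. The probability of the second tends to $1$.

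So does that of the third. Indeed, $h_{\mu_i}(T)$ is approximated by the entropies of finite partitions coarser than the partition into states. Apply the Shannon--McMillan--Breiman theorem to these partitions and the ergodic theorem to $f$, and recall that $V(n)=o(n)$. For every $\eps>0$, with probability tending to $1$,
$$\mu_i[u]\le e^{-bL(h_{\mu_i}(T)-\eps)}\qquad\text{and}\qquad\wt(u)\ge e^{bL(\int f\,d\mu_i-\eps)}.$$
Optimality now gives the third condition, and (1) follows.

Suppose $U_1,U_2$ violate (2). Among the words of length $bL$ whose cylinders meet $U_i$, choose a finite set $A_i$ with $\wt(A_i)\ge\frac12e^{-2\theta L}$. On $A_1\times A_2$ we have $m\le L/1600+2L/3200=L/800$. Let $P,Q$ be the normalized weights on $A_1,A_2$. Let $q=q'$ equal $\wt/C_{F_L}$ on admissible words with both ends in $F_L$, and $0$ elsewhere. By \eqref{energy}, every choice has
$$e^{\cost(\Gamma\cup\{0,L+1\})}\rho\ge\sqrt{\wt(A_1)\wt(A_2)}\,\big/\,C_{F_L}\ge e^{-2\theta L-o(L)}.$$
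For large $L$ this contradicts Theorem \ref{crossover}.
\end{proof}

\begin{theorem}\label{unique}
There is at most one optimal measure, and it is ergodic for every $T^b$, $b\ge1$.
\end{theorem}
\begin{proof}
Suppose $\mu_1\ne\mu_2$ are optimal. By the ergodic theorem, for large $b$ there is a set $G$ of words of length $b$ with $\mu_1(G)>1-10^{-5}$ and $\mu_2(G)<10^{-5}$. Let $U_1$ consist of the points of $E_{1,L}$ with at most $L/3200$ of their first $L$ blocks outside $G$. Let $U_2$ consist of the points of $E_{2,L}$ with at most $L/3200$ of them in $G$. By Markov's inequality, $\mu_i(U_i)\ge\frac14$ for large $L$. These sets contradict Proposition \ref{overlap}.

Next, $(X,T^b)$ is a mixing TMS over words of length $b$, and $f_b$ satisfies the hypotheses of Theorem \ref{reduced}. The $T^b$-ergodic components of an optimal $\mu$ are finitely many translates of one measure. Each has entropy $bh_\mu(T)$ and gives $f_b$ the integral $b\int f\,d\mu$. They are therefore optimal for $(T^b,f_b)$, and so they coincide.
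\end{proof}

\section{Ornstein theory}\label{ornstein}
Let $\mu$ be the optimal measure. Let $\alpha$ be the partition consisting of finitely many cylinders $[a]$, $a\in S$, and the complement of their union. Write $\mu_N$ for the law of the $\alpha$-name of length $N$, and $h=h_\mu(T,\alpha)$. For laws $P,Q$ on $\alpha^N$, $\bar d(P,Q)$ is the least expected proportion of unequal coordinates under a coupling. We write $H$ for Shannon entropy and $\KL$ for relative entropy.

The partition $\alpha$ is \emph{very weak Bernoulli} if the expected $\bar d$-distance between $\mu_N$ and the conditional law of the name given $\bigvee_{i\ge1}T^i\alpha$ can be made arbitrarily small by a choice of $N$. We use two results from \cite{Orn}. A very weak Bernoulli partition generates a Bernoulli factor. A system generated by an increasing sequence of Bernoulli factors is Bernoulli. It thus suffices to show that every such $\alpha$ is very weak Bernoulli.

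Proposition \ref{overlap} gives agreement on only a small fixed proportion of long blocks, and we shall amplify this. The argument is in the spirit of the blowing-up characterization of Bernoulli processes by Marton and Shields \cite{MS}.

\begin{proof}[Proof of Theorem \ref{reduced}]
All lengths $b,N$ below are powers of two. Apply Proposition \ref{overlap} with $\mu_1=\mu_2=\mu$. For each large $b$, say $b\ge b_0$, denote the resulting set $E_{1,L}=E_{2,L}$ by $E^b_L$. Let $\mathcal T_N$ be the set of $u\in\alpha^N$ such that $0<\mu_N(u)\le e^{-(h-\eps_N)N}$ and such that, for all $b_0\le b\le b_N$:
\begin{itemize}
\item $\mu(E^b_{N/b}\mid u)\ge\frac12$;
\item the empirical distribution of the $N/b$ consecutive $b$-blocks of $u$ is within $\eps_N$ of $\mu_b$ in total variation.
\end{itemize}
We let $\eps_N\to0$ and $b_N\to\infty$ so slowly that $\mu_N(\mathcal T_N)\to1$. This is possible by Theorem \ref{unique}. For a law $P$ on $\alpha^N$ put
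$$\Delta(P)=\tfrac1N\KL(P\|\mu_N)+P(\mathcal T_N^c).$$
Let $d$ be the supremum of $\limsup\bar d(P,Q)$ over all sequences of pairs of laws with $N\to\infty$ and $\Delta(P),\Delta(Q)\to0$. For each $\eps>0$ there is then $\eps'>0$ such that
\begin{equation}\label{diameter}
\bar d(P,Q)\le d+\eps+\big(\Delta(P)+\Delta(Q)\big)/\eps'\qquad\text{whenever }N\ge1/\eps'.
\end{equation}
We show that $d=0$. By a diagonal argument, take a sequence as above with $\bar d(P,Q)\to d$. Fix $b\ge\max\{b_0,1/\eps'\}$ and write $L=N/b$.

\begin{claim}
For large $N$ there is a coupling $(\xi,\xi')$ of $P,Q$ for which the set $I$ of indices of equal $b$-blocks satisfies $\E|I|\ge L/3200$.
\end{claim}
\begin{proof}
Take a measure of maximal mass on the pairs with more than $L/1600$ equal blocks, with marginals at most $P$ and $Q$. If its mass is at least $\frac12$, complete it to a coupling.

Otherwise, let $U$ be the set of words of $\mathcal T_N$ where the first marginal constraint is strict. Then $P(U)\ge\frac13$ for large $N$. The entropy inequality
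$$P(U)\log\frac1{\mu_N(U)}\le\KL(P\|\mu_N)+\log2$$
gives $\mu_N(U)\ge e^{-o(N)}$. The points of $E^b_L$ with names in $U$ have at least half this measure. The same holds for the second marginal. Proposition \ref{overlap} then produces a pair to which more mass can be added, a contradiction.
\end{proof}

Write $\xi_i,\xi_i'$ for the blocks. Let $\Theta=(I,(\xi_i)_{i\in I})$, which also equals $(I,(\xi'_i)_{i\in I})$. Let $P_i$ be the conditional law of $\xi_i$ given $\Theta,\xi_1,\dots,\xi_{i-1}$. Define $Q_i$ in the same way from $\xi'$.

\begin{claim}
Let $e_b=H(\mu_b)/b-h+(\log2)/b+\mu_b(\mathcal T_b^c)$. Then
$$\frac1L\,\E\sum_{i\notin I}\Delta(P_i)\le e_b+o(1),$$
and the same holds for $Q_i$.
\end{claim}
\begin{proof}
Put $Y_i=-\log\mu_b(\xi_i)$. We have $H(\Theta)\le L\log2+\E\sum_{i\in I}Y_i$. Since $P_i$ is a point mass for $i\in I$, the chain rule gives
$$\E\sum_{i\notin I}\KL(P_i\|\mu_b)=\E\sum_{i\notin I}Y_i-H(\xi\mid\Theta)\le\E\sum_iY_i-H(P)+L\log2.$$
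As $\Delta(P)\to0$, the definition of $\mathcal T_N$ yields
$$H(P)=\E[-\log\mu_N(\xi)]-\KL(P\|\mu_N)\ge(h-o(1))N.$$
It also shows that the average of the laws of the $\xi_i$, which is supported in $\supp\mu_b$, tends to $\mu_b$. Hence $\frac1L\E\sum_iY_i\to H(\mu_b)$ and $\frac1L\E\sum_iP_i(\mathcal T_b^c)\to\mu_b(\mathcal T_b^c)$. These estimates prove the claim.
\end{proof}

Now couple $P$ and $Q$ afresh. Sample $\Theta$, and then sample the blocks in order, using an optimal $\bar d$-coupling of $P_i$ and $Q_i$ at each step. The blocks indexed by $I$ agree, so
$$\bar d(P,Q)\le\frac1L\,\E\sum_{i\notin I}\bar d(P_i,Q_i).$$
Apply \eqref{diameter} at length $b$, use the two claims, and let $N\to\infty$. We get
$$d\le\big(1-\tfrac1{3200}\big)(d+\eps)+2e_b/\eps'.$$
Let $b\to\infty$, so that $e_b\to0$, and then let $\eps\to0$. It follows that $d=0$.

Finally, let $P$ be the conditional law of the name of length $N$ given the past of $\alpha$. Then
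$$\E\Delta(P)=H(\mu_N)/N-h+\mu_N(\mathcal T_N^c)\to0,$$
and also $\Delta(\mu_N)\to0$. By \eqref{diameter} with $d=0$, we have $\E\,\bar d(P,\mu_N)\to0$. So $\alpha$ is very weak Bernoulli. Together with Theorem \ref{unique}, this proves Theorem \ref{reduced}, and hence Theorem \ref{main}.
\end{proof}

\section{Sharpness}\label{example}
We prove Theorem \ref{sharp} by a Peierls argument with multiscale contours, a method due to Fr\"ohlich and Spencer \cite{FS}. The energy has to be chosen so that neither its variation nor the count of contours loses a constant at each scale.

\subsection{The potential}
Assume that \eqref{div} fails. For $k\ge1$ put
$$r_k=1000^k,\qquad y_k=\sup_{i\ge1}2^{-|i-k|}\omega(r_i),\qquad a_k=\log(1000\,y_k/y_{k+1}).$$
Then $\sum y_k^2<\infty$ and $\frac12\le y_{k+1}/y_k\le2$. The $a_k$ are positive and bounded. Since $y_k\ge\omega(r_k)$, telescoping gives
\begin{equation}\label{budget}
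\sum_{k:\,r_k\le n}a_k\le V(n)+O(1).
\end{equation}

The \emph{$k$-components} of a subset of $\Z$ are the pieces obtained by breaking it at all gaps larger than $r_k$. Given $W\subseteq\Z$, put $W_1=W$. Obtain $W_{k+1}$ from $W_k$ by removing every $k$-component which has even cardinality and diameter at most $10r_k$.

For $x\in\{+,-\}^\Z$ we apply this to $W=\{i:x_i\ne x_{i+1}\}$. Whether $i\in W_k$ depends only on the coordinates within distance $1+11\sum_{j<k}r_j\le r_k/50$ of $i$.

Let $F_k(\Gamma)$ be the least number of intervals of diameter at most $r_k$ needed to cover a finite set $\Gamma$. Put $N_k=k^2r_k$ and
$$H_k(\Gamma)=\frac1{N_k}\sum_{s\in\Z}F_k\big(\Gamma\cap[s,s+N_k)\big).$$
Then $H_k\ge1$ on nonempty sets, and $H_k$ is additive over sets at mutual distance greater than $r_k$.

Fix $k$, and abbreviate $F=F_k$, $N=N_k$, $\zeta=r_k/10$ and $Z_t=\{t,\dots,t+3\zeta\}$. Define
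$$G(s,t)=\begin{cases}0&t\le s,\\ \frac12\big[F(W_k\cap[s,t))+F((W_k\cap[s,t))\cup Z_t)-1\big]&s<t<s+N,\\ F(W_k\cap[s,s+N))&t\ge s+N,\end{cases}$$
and
$$\psi_k(x)=\frac1{\zeta N}\sum_{j=\zeta}^{2\zeta-1}\ \sum_{s\in\Z}\big[G(s,1-j)-G(s,-j)\big].$$
This function depends on finitely many coordinates. The sum over $j$ telescopes, leaving at most $2N$ nonzero terms of absolute value at most $2$. So $|\psi_k|\le40/r_k$. For a large constant $\beta$, to be chosen later, set
$$f=-\beta1_{\{x_0\ne x_1\}}-\sum_{k\ge1}a_k\psi_k.$$
This potential is continuous and invariant under the exchange of $+$ and $-$.

\begin{lemma}
We have $\var_{[0,n]}f_n\le V(n)+O(1)$.
\end{lemma}
\begin{proof}
Let $Z$ be an interval of diameter at most $r_k$. Let $A$ and $B$ be finite sets to its left and right, and let $Y\subseteq Z$. Write $g(A)=\frac12[F(A)+F(A\cup Z)-1]$, and likewise $g(B)$. We first show that
\begin{equation}\label{cover}
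0\le F(A\cup Y\cup B)-g(A)-g(B)\le1.
\end{equation}
Put $a=F(A\cup Z)-F(A)$ and $b=F(B\cup Z)-F(B)$; both belong to $\{0,1\}$. In a minimal cover of $A\cup B$ by disjoint intervals, at most one interval meets both sets, and such an interval contains $Z$. Hence
$$\min\{0,a+b-1\}\le F(A\cup Y\cup B)-F(A)-F(B)\le\min\{a,b\}.$$
Adding $1-(a+b)/2$ gives \eqref{cover} in each of the four cases.

Now let $n\ge r_k$ and fix $x_0,\dots,x_{n-1}$. This determines $W_k\cap[\zeta,n-\zeta)$. The $n$th Birkhoff sum of $\psi_k$ is the average, over $-2\zeta<t\le-\zeta$, of
$$\frac1N\sum_s\big[G(s,n+t)-G(s,t)\big].$$
The terms with $s\ge\zeta$ or $s+N\le t$ are determined by the fixed word. There are at most $N$ terms with $s\le t$ and $s+N>t+3\zeta$. Each of them varies by at most $1$, by \eqref{cover} with $Z=Z_t$ and $A=W_k\cap[s,t)$: the sets $B$ occurring in $G(s,n+t)$ are determined by the fixed word. At most $6\zeta$ terms remain, and each varies by at most $4$.

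So the Birkhoff sum varies by at most $1+3/k^2$. For $n<r_k$ it varies by at most $80n/r_k$. Sum over $k$ and use \eqref{budget}.
\end{proof}

\subsection{Contours}
Suppose that $x$ has finitely many minus signs. Then $W$ is finite and even, so $W_k$ is eventually empty. Telescoping gives
$$-\sum_{t\in\Z}f(T^tx)=\mathcal H(W):=\beta|W|+\sum_ka_kH_k(W_k).$$
A component removed from $W_k$ is called a \emph{contour of level $k$}. Two distinct contours contained in $W_k$ are at distance greater than $r_k$. By induction on $k$, deleting a contour from $W$ therefore leaves the other contours and their levels unchanged. It follows that $\mathcal H(W)$ is the sum of $\mathcal H(\gamma)$ over the contours $\gamma$.

Let $\nu_n$ be the probability measure proportional to $e^{-\mathcal H}$ on the sequences equal to $+$ outside $[1,n]$.

\begin{lemma}\label{peierls}
If $\beta$ is large, then $\nu_n(x_i=-)\le\frac14$ for all $n$ and $i$.
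\end{lemma}
\begin{proof}
Deleting $\gamma$ is an injective operation which lowers the energy by $\mathcal H(\gamma)$. So a given $\gamma$ is a contour with probability at most $e^{-\mathcal H(\gamma)}$. If $x_i=-$, then some contour satisfies $\min\gamma<i\le\max\gamma$.

Call a finite nonempty set $\Gamma$ a \emph{$k$-cluster} if it has a single $k$-component and the removal procedure, applied to $\Gamma$ alone, gives $\Gamma_k=\Gamma$. Let $o_k$ and $e_k$ be the values of
$$r_k\sum_\Gamma2^{\diam\Gamma/r_k}\exp\Big(-\beta|\Gamma|-\sum_{j<k}a_jH_j(\Gamma)\Big),$$
summed over the odd and the even $k$-clusters with $\min\Gamma=0$, respectively. A contour of level $k$ is an even $k$-cluster of diameter at most $10r_k$. Hence
\begin{equation}\label{minus}
\nu_n(x_i=-)\le10\sum_ke_k.
\end{equation}

A $(k+1)$-cluster is a sequence of $k$-clusters separated by gaps in $(r_k,r_{k+1}]$. Each of these is odd or has diameter greater than $10r_k$, and each contributes at least $1$ to $H_k$. Put $b=1000e^{-a_k}=y_{k+1}/y_k$. With the normalization of level $k+1$, the odd pieces have total weight at most $O=bo_k$. The even pieces have total weight at most $E=2^{-9}be_k$, because of their large diameter. The sum of $2^{j/r_{k+1}}$ over the possible gaps $j$ is at most $2r_{k+1}$. Summing over the number $p$ of pieces, we get
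\begin{align*}
o_{k+1}&\le O+4OE+\sum_{p\ge3}2^{p-1}(O+E)^p,\\
e_{k+1}&\le E+\sum_{p\ge2}2^{p-1}(O+E)^p.
\end{align*}
The same bounds hold for $o_1,e_1$, with $O=r_1e^{-\beta}$ and $E=0$.

If $O\le t\le\frac18$ and $E\le t^2$, the two right sides are at most $t(1+68t^2)$ and $17t^2$. Define
$$t_1=2r_1e^{-\beta},\qquad\frac{t_{k+1}}{y_{k+1}}=\frac{t_k}{y_k}\Big(1+68\Big(\frac{t_k}{y_k}\Big)^2y_{k+1}^2\Big).$$
Since $\sum y_k^2<\infty$, for large $\beta$ induction gives $t_k\le2t_1y_k/y_1\le\frac1{16}$ for all $k$. A second induction, with $t=bt_k$, gives $o_k\le t_k$ and $e_k\le20t_k^2$; here $E\le20\cdot2^{-9}t^2/b\le t^2$. The right side of \eqref{minus} is thus at most $800(t_1/y_1)^2\sum y_k^2$, which tends to $0$ as $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $x\in\supp\nu_n$. Then $W_k\subseteq[0,n]$, and $W_k$ is nonempty only for $k=O(\log n)$. Moreover, $\psi_k(T^tx)=0$ unless $t$ is within $N_k+r_k$ of $W_k$. Since $|\psi_k|\le40/r_k$, we obtain $f_n(Tx)=-\mathcal H(W)+O(\log^3n)$, uniformly in $x$.

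The support of $\nu_n$ contains one point for each word on $[1,n]$. By the variational principle for continuous potentials on the full shift,
$$H(\nu_n)+\int f_n\circ T\,d\nu_n=\log\sum_{x\in\supp\nu_n}e^{f_n(Tx)}+o(n)=n\mathcal P(f)+o(n).$$
Let $\mu$ be a weak limit point of $\frac1n\sum_{i=1}^nT^i_*\nu_n$. Subadditivity and concavity of entropy give $h_\mu(T)\ge\limsup H(\nu_n)/n$ along the corresponding subsequence, as in the proof of \cite[Theorem 9.10]{Wal82}. So $\mu$ is an equilibrium measure. By Lemma \ref{peierls}, $\mu(x_0=-)\le\frac14$. Exchanging $+$ and $-$ gives a different equilibrium measure.
\end{proof}

\end{document}
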